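\documentclass[oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fpl}{(-\Delta)_p^s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\tail}{L^{p-1}_{sp}}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal domains for the three representations\\ of the fractional $p$-Laplacian}
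\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Teso, G\'omez-Castro and V\'azquez obtained semigroup, extension and Balakrishnan formulas for the fractional $p$-Laplacian of a $C^2_b$ function, away from its critical points if $p<2/(2-s)$. They asked for the optimal domains of these formulas. We prove that the three formulas and the singular integral have the same domain in $L^q(\Rn)$, and agree on it, for all $0<s<1$, $1<p<\infty$ and $1\le q\le\infty$. Neither regularity nor a condition on the gradient is assumed. The proof rests on a Liouville theorem that is valid exactly when $p\neq2$.

We also show that the formulas hold at every point where the principal value exists, and we find the sharp H\"older exponent for the converse. For $1<q\le2$, the finite-energy functions in the common domain are the weak solutions with right-hand side in $L^q$.
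\end{abstract}

\section{Introduction}

The fractional Laplacian can be defined by a singular integral, by Bochner's subordination, by the Caffarelli--Silvestre extension, or by Balakrishnan's formula. Kwa\'snicki \cite{Kwa} showed that these definitions have the same domain in $L^q(\Rn)$, $1\le q<\infty$, in $C_0(\Rn)$, and in the space $C_{bu}(\Rn)$ of bounded uniformly continuous functions. We study the same question for the nonlinear operator
\[
\fpl u(x)=C_1\PV\int_\Rn\frac{\Phi(u(x)-u(y))}{|x-y|^{n+sp}}\dd y,\qquad \Phi(t)=|t|^{p-2}t .
\]
Here, and in all statements below, $n\ge1$, $s\in(0,1)$, $p\in(1,\infty)$ and $C_1>0$ are arbitrary. We write
\[
\sigma=sp,\qquad \nu=1+\tfrac\sigma2,\qquad g_x(y)=\Phi(u(x)-u(y)),\qquad H_tu(x)=e^{t\Delta}[g_x](x),
\]
and $G_t$ is the heat kernel. By definition, $\fpl u(x)$ is the limit as $\eps\to0$ of
\[
\cP_\eps u(x)=C_1\int_{|x-y|>\eps}\frac{g_x(y)}{|x-y|^{n+\sigma}}\dd y .
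\]
Del Teso, G\'omez-Castro and V\'azquez \cite{dTGV} found three other expressions. Each is the limit as $\eps\to0$ of a truncated one.

\noindent\ (i) The semigroup formula corresponds to
\[
\cS_\eps u(x)=C_2\int_{\eps^2}^\infty H_tu(x)\frac{\mathrm dt}{t^{\nu}},\qquad C_2=\frac{\pi^{n/2}C_1}{2^\sigma\Gamma(\frac{n+\sigma}2)} .
\]
\noindent\ (ii) Let $E_{s,p}$ be the Poisson operator of $\Delta_x+\frac{1-\sigma}{y}\partial_y+\partial_y^2$ in the upper half-space, and let $C_3=2^\sigma\Gamma(\sigma/2)C_2$. The extension formula corresponds to
\[
\cE_\eps u(x)=C_3\frac{E_{s,p}[g_x](x,\eps)}{\eps^\sigma}=C_1\int_\Rn\frac{g_x(y)}{(|x-y|^2+\eps^2)^{\frac{n+\sigma}2}}\dd y .
\]
\noindent\ (iii) The Balakrishnan formula corresponds to
\[
\cB_\eps u(x)=C_4\int_0^{\eps^{-2}}\Delta(t-\Delta)^{-1}[g_x](x)\frac{\mathrm dt}{t^{1-\sigma/2}},\qquad C_4=\frac{C_2}{\Gamma(\nu)} .
\]

Theorems 2.1, 3.1 and 4.1 of \cite{dTGV} say that the four limits agree if $u\in C^2_b(\Rn)$, provided that $\nabla u(x)\ne0$ when $p<2/(2-s)$. Section 9 of that paper poses the problem of finding the optimal domains, as in \cite{Kwa}, and of proving the equivalence there.

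\medskip
\noindent{\bf Aim and main results.} Our aim is to solve this problem. We work in the tail space
\[
\tail=\Big\{u:\Rn\to\R\text{ measurable}:\ \int_\Rn\frac{|u(x)|^{p-1}}{(1+|x|)^{n+\sigma}}\dd x<\infty\Big\},
\]
which is exactly the class where the integral in (ii) converges absolutely. In (iii) we read $\Delta(t-\Delta)^{-1}$ as $t(t-\Delta)^{-1}-I$. Statements on $\cB_\eps u(x)$ refer to points where the convolution $(t-\Delta)^{-1}[g_x](x)$ converges absolutely. These include almost every point, and every point near which $u$ is bounded.

The main result is Theorem \ref{thm:main}. For $u\in\tail$ and $1\le q\le\infty$, it states:
\begin{quote}
\emph{If one of the families $\cP_\eps u$, $\cS_\eps u$, $\cE_\eps u$, $\cB_\eps u$ is bounded in $L^q(\Rn)$ and converges there as $\eps\to0$, then the same is true of all four, with the same limit.}
\end{quote}
The case $q=\infty$ covers $C_0$ and $C_{bu}$. The difficulty is to recover the singular integral from the other formulas, because for $p\ne2$ the truncations are not convolutions of the limit. We use a blow-up argument together with a Liouville theorem (Theorem \ref{thm:liouville}): if $p\neq2$, a function of polynomial growth with $H_tu=0$ for all $t$ is affine.

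At a single point the answer is different. The three formulas hold whenever the principal value exists (Theorem \ref{thm:abel}). The converse holds for functions of class $C^{\beta_*}$ at the point, where
\begin{equation}\label{eq:beta}
\beta_*=\begin{cases}sp-p+2&\text{if }p\ge2\text{ and }sp\ge p-1,\\[2pt] \dfrac{sp}{p-1}&\text{otherwise,}\end{cases}
\end{equation}
and it fails for every smaller exponent (Theorem \ref{thm:holder}). Critical points are allowed for all $p$.

Finally, Theorem \ref{thm:weak} shows that for $1<q\le2$ and functions of finite energy, the weak formulation is a fifth equivalent definition. Section \ref{sec:final} lists what remains open, and an appendix contains the technical lemmas.

\medskip
\noindent{\bf Comments on related literature.} For $p=2$, the equivalence in norm is due to Kwa\'snicki \cite{Kwa}. The comparison of pointwise definitions by averaging, used in Section \ref{sec:abel}, follows his approach. Minimal conditions for pointwise formulas for other linear operators are studied in \cite{FGSV}. For $p\ne2$ we know of no equivalence result beyond \cite{dTGV}. Principal values of test functions were studied by Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL}. Iannizzotto, Mosconi and Squassina \cite{IMS} showed that convergence of $\cP_\eps u$ in $L^1_{loc}$ gives a weak solution, which is the easy half of Theorem \ref{thm:weak}.

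Several tools are borrowed. Deducing estimates from Liouville theorems by scaling is a standard method \cite{Simon,Serra}. The shifted functions of the appendix are those of \cite{DE}. The asymptotic mean value formula in Section \ref{sec:liouville} is a Gaussian form of the one in \cite{dTL}, and the link between vanishing spherical means and harmonic polynomials appears in \cite{AQ}. The decomposition in Section \ref{sec:weak} is a nonlinear version of the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}; see \cite{BS} for linear nonlocal operators.

\section{Representation without regularity}\label{sec:abel}

We begin with the implications that always hold.

\begin{theorem}\label{thm:abel}
Let $u\in\tail$, $x\in\Rn$ and $l\in[-\infty,\infty]$. If $\cP_\eps u(x)\to l$ as $\eps\to0$, then $\cS_\eps u(x)\to l$. If $\cS_\eps u(x)\to l$, then $\cE_\eps u(x)\to l$ and $\cB_\eps u(x)\to l$.
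\end{theorem}

Let $\mathrm d\gamma_a(\lambda)=\Gamma(a)^{-1}\lambda^{a-1}e^{-\lambda}\dd\lambda$ be the Gamma law on $(0,\infty)$.

\begin{lemma}\label{lem:average}
For $u\in\tail$ we have
\begin{equation}\label{eq:cutoffs}
\cE_\eps u=C_2\int_0^\infty H_tu\;e^{-\eps^2/4t}\frac{\mathrm dt}{t^\nu},\qquad
\cB_\eps u=C_2\int_0^\infty H_tu\;\gamma_\nu\big((0,t/\eps^2)\big)\frac{\mathrm dt}{t^\nu},
\end{equation}
and
\begin{equation}\label{eq:average}
\cS_\eps u=\int\cP_{2\eps\sqrt\lambda}\,u\dd\gamma_{\frac{n+\sigma}2}(\lambda),\quad
\cE_\eps u=\int\cS_{\eps/(2\sqrt\lambda)}\,u\dd\gamma_1(\lambda),\quad
\cB_\eps u=\int\cS_{\eps\sqrt\lambda}\,u\dd\gamma_\nu(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\lambda=|z|^2/4t$ gives
\[
C_2\int_{\eps^2}^\infty G_t(z)\frac{\mathrm dt}{t^\nu}=\frac{C_1}{|z|^{n+\sigma}}\,\gamma_{\frac{n+\sigma}2}\big(\{\lambda:2\eps\sqrt\lambda<|z|\}\big),
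\]
which yields the first formula in \eqref{eq:average}. The substitution $\lambda=(|z|^2+\eps^2)/4t$ gives the first formula in \eqref{eq:cutoffs}. Since $g_x(x)=0$, we have $\Delta(\xi-\Delta)^{-1}[g_x](x)=\xi\int_0^\infty e^{-\xi t}H_tu(x)\dd t$, and integration in $\xi$ gives the second. The last two formulas in \eqref{eq:average} follow from \eqref{eq:cutoffs} by changing the order of integration.

To justify Fubini's theorem, note that
\[
\int_0^\infty G_t(z)(1+t)^{-\nu}\dd t\le C\int_0^\infty e^{-t}G_t(z)\dd t+C(1+|z|)^{-n-\sigma}.
\]
Hence, at the points where $\cB_\eps u$ is considered,
\begin{equation}\label{eq:abs}
\int_0^\infty e^{t\Delta}[|g_x|](x)\,(1+t)^{-\nu}\dd t<\infty .
\end{equation}
The kernels of $\cS_\eps$ and $\cE_\eps$ are bounded by $C_\eps(1+|z|)^{-n-\sigma}$, so for them every $x$ is allowed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abel}]
The functions $\eps\mapsto\cP_\eps u(x)$ and $\eps\mapsto\cS_\eps u(x)$ are bounded on $[\eps_0,\infty)$ for each $\eps_0>0$. We pass to the limit in \eqref{eq:average}, by dominated convergence if $l$ is finite and by Fatou's lemma otherwise.
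\end{proof}

Composing the formulas \eqref{eq:average}, we obtain for each $\cA\in\{\cS,\cE,\cB\}$ an absolutely continuous probability measure $\mu_\cA$ on $(0,\infty)$ such that
\begin{equation}\label{eq:mu}
\cA_\eps u=\int\cP_{\lambda\eps}u\dd\mu_\cA(\lambda),\qquad\int|\log\lambda|\dd\mu_\cA<\infty,\qquad\int\lambda^{i\xi}\dd\mu_\cA\neq0\quad(\xi\in\R).
\end{equation}
The last property holds because $\int\lambda^{i\xi}\dd\gamma_a=\Gamma(a+i\xi)/\Gamma(a)\ne0$.

\begin{remark}
Theorem \ref{thm:abel} applies at the contact points used in viscosity theory. Suppose that $\phi\in\tail$ touches $u$ from one side at $x$, locally, and that $\cP_\eps\phi(x)$ has a finite limit. Then $\cP_\eps u(x)-\cP_\eps\phi(x)$ is monotone for small $\eps$. So the four limits for $u$ exist in $[-\infty,\infty]$ and agree.
\end{remark}

\section{The optimal H\"older condition at a point}

We write $u\in C^\beta(x_0)$ if there is a polynomial $\Pi$ with $|u(x_0+z)-\Pi(z)|\le C|z|^\beta$ for all $z$ near $0$.

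\begin{theorem}\label{thm:holder}
Let $\beta_*$ be given by \eqref{eq:beta}.
\begin{enumerate}[\rm(a)]
\item Let $u\in\tail\cap C^{\beta_*}(x_0)$. If one of the four limits exists at $x_0$ in $[-\infty,\infty]$, then all four exist and agree.
\item Let $u\in\tail\cap C^\beta(x_0)$ with $\beta>\beta_*$. Then the four limits exist at $x_0$ in $[-\infty,\infty]$ and agree.
\item There is a compactly supported $u$, belonging to $C^\beta(\Rn)$ for all $\beta<\beta_*$, such that $\cS_\eps u(0)$, $\cE_\eps u(0)$ and $\cB_\eps u(0)$ have a finite limit while $\cP_\eps u(0)$ has no limit.
\end{enumerate}
\end{theorem}

Note that $\beta_*\le2$ exactly when $p\ge2/(2-s)$, the threshold found in \cite{dTGV}. For $p\le2/(2-s)$ infinite values do occur, for instance if $u(x)=|x-x_0|^2$ near $x_0$.

We use two known results. The first is the Wiener--Pitt theorem \cite[Chapter II]{Kor}. Let $T$ be bounded and uniformly continuous on $\R$, and let $k\in L^1(\R)$ have integral $1$ and a Fourier transform without zeros. If $k*T\to l$ at $-\infty$, then $T\to l$ at $-\infty$.

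The second is \cite[Remark 2.3 and Theorem 2.4]{CCRS}. Consider the algebra generated by real powers and logarithms of positive globally subanalytic functions. It is stable under absolutely convergent parametric integration, and its elements are definable in the o-minimal structure $\R_{\rm an,exp}$. In particular, such a function of one variable $r>0$ is monotone near $0$.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may take $x_0=0$ and $u(0)=0$. Then
\[
\cP_\eps u(0)=-C_1\int_\eps^\infty M(r)\frac{\mathrm dr}{r},\qquad M(r)=r^{-\sigma}\int_{S^{n-1}}\Phi(u(r\theta))\dd\theta .
\]

\noindent\textbf{Step 1.} We claim that $M(r)=m(r)+O(r^\eta)$ as $r\to0$, where $m$ is monotone near $0$, $\eta=0$ in case (a), and $\eta>0$ in case (b). In case (a) put $\beta=\beta_*$.

For $p\ge2$ we take $m=0$. If $\sigma<p-1$, we may assume $\beta\le1$, and then $|M(r)|\le Cr^{\beta(p-1)-\sigma}$. If $\sigma\ge p-1$, we may assume $1\le\beta\le2$. Then $u(z)=a\cdot z+O(|z|^\beta)$, and since $\Phi(a\cdot z)$ is odd, $|M(r)|\le Cr^{p-2+\beta-\sigma}$.

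For $p<2$ we take $m(r)=r^{-\sigma}\int_{S^{n-1}}\Phi(\Pi(r\theta))\dd\theta$. As $\Phi$ is H\"older continuous of order $p-1$, we have $|M-m|\le Cr^{\beta(p-1)-\sigma}$. In graph coordinates on the two hemispheres, the integrand of $m$ is a semialgebraic function times a real power of a positive semialgebraic function. So $m$ is monotone near $0$ by \cite{CCRS}.

\smallskip
\noindent\textbf{Step 2.} Suppose that $\eta>0$, or that $m$ is unbounded near $0$. Then $M$ has constant sign near $0$, up to a term integrable for $\mathrm dr/r$. So the principal value exists in $[-\infty,\infty]$ and Theorem \ref{thm:abel} applies. This proves (b), and reduces (a) to the case where $M$ is bounded near $0$.

In that case $T(y)=\cP_{e^y}u(0)$ is continuous, is Lipschitz near $-\infty$, and tends to $0$ at $+\infty$. Thus it is uniformly continuous and $|T(y+h)-T(y)|\le C(1+|h|)$. By \eqref{eq:mu}, $\cA_\eps u(0)-\cP_\eps u(0)$ is bounded for $\cA\in\{\cS,\cE,\cB\}$. If $\cA_\eps u(0)$ has an infinite limit, then $\cP_\eps u(0)$ has the same one. If the limit is finite, then $T$ is bounded, and the same conclusion follows from \eqref{eq:mu} and the Wiener--Pitt theorem. Theorem \ref{thm:abel} completes the proof of (a).

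\smallskip
\noindent\textbf{Step 3.} Let $h_a(r)=r^{\beta_*}|\log r|^a\cos(\log^2r)$. For each $\beta<\beta_*$ and $j\ge0$ we have $|h_a^{(j)}(r)|\le Cr^{\beta-j}$ near $0$. So $h_a(|z|)$ is of class $C^\beta$ near the origin. We define $u$ near the origin and cut it off smoothly.

If $\beta_*=\sigma/(p-1)$, take $u(z)=h_{1/(p-1)}(|z|)$. Then $M(r)=c|\log r|\,\Phi(\cos(\log^2r))$ with $c>0$. Otherwise $p>2$ and $\beta_*=\sigma-p+2>1$, and we take $u(z)=z_1+h_1(|z|)$. Since $\Phi'$ is locally H\"older continuous, $M(r)=c|\log r|\cos(\log^2r)+O(r^\eta)$ with $c,\eta>0$.

In both cases, integration gives
\[
T(y)=l+\Theta(y^2)+o(1)\qquad\text{as }y\to-\infty,
\]
where $l\in\R$ and $\Theta\not\equiv0$ is continuous and periodic with mean zero. Hence $T$ has no limit. On the other hand, integration by parts shows that $\int_y^{y+h}\Theta(t^2)\dd t=O(1/|y|)$ for fixed $h$. So $T(y+\cdot)\to l$ weakly-$*$ in $L^\infty(\R)$, and \eqref{eq:mu} gives $\cA_\eps u(0)\to l$.
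\end{proof}

\section{A Liouville theorem for the nonlinear heat mean}\label{sec:liouville}

The next result will classify the blow-up limits at degenerate points.

\begin{theorem}\label{thm:liouville}
Let $p\neq2$, and let $\int_\Rn|u|^{p-1}(1+|x|)^{-L}\dd x<\infty$ for some integer $L\geq2$. Suppose that for almost every $x$ we have $H_tu(x)=0$ for all $t>0$. Then $u$ agrees almost everywhere with an affine function.
\end{theorem}

For $p=2$ the conclusion fails, since every harmonic polynomial satisfies the hypothesis.

\begin{proof}
The function $F(x,t,\lambda)=e^{t\Delta}[\Phi(\lambda-u)](x)$ is continuous, and it increases strictly from $-\infty$ to $\infty$ in $\lambda$. Its zero in $\lambda$ therefore depends continuously on $(x,t)$. After a change on a null set, $u$ is continuous and $F(x,t,u(x))=0$ for all $x$ and $t$. We may assume that $u(0)=0$ and $u\not\equiv0$.

\smallskip
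\noindent\textbf{Step 1: large times.} Let $g>0$ satisfy $\int g(y)(1+|y|)^{-L}\dd y<\infty$, and let $h=e^{t\Delta}g$. For fixed $x$, as $t\to\infty$,
\begin{equation}\label{eq:harnack}
h(0,t)\ge ct^{-n/2},\qquad h(x,t)=(1+o(1))h(0,t),\qquad\partial_th(x,t)=o(1)h(0,t).
\end{equation}
The first bound is clear. The region $|y|>t^{2/3}$ contributes $O(e^{-ct^{1/3}})$ to each integral. On its complement, $G_t(x-y)/G_t(y)\to1$ and $\partial_tG_t(x-y)/G_t(y)\to0$ uniformly. This proves \eqref{eq:harnack}.

Put $U=e^{t\Delta}[\Phi(u)]$ and $b_t(\lambda)=F(0,t,\lambda)$. Given $x$ with $\lambda=u(x)\ne0$, take $g=\sgn(\lambda)(\Phi(\lambda-u)+\Phi(u))>0$. Then $h(x,t)=\sgn(\lambda)U(x,t)$ and $h(0,t)=\sgn(\lambda)b_t(\lambda)$ for all $t$. Hence $|U(x,t)|\ge c_xt^{-n/2}$ for large $t$, and
\begin{equation}\label{eq:U}
U(x,t)=(1+o(1))\,b_t(u(x)),\qquad\Delta U(x,t)=\partial_tU(x,t)=o(1)\,b_t(u(x)).
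\end{equation}
If $u(x)=0$, all the terms in \eqref{eq:U} vanish.

\smallskip
\noindent\textbf{Step 2: $u$ is a function of a harmonic polynomial.} The Gaussian derivative bounds give $D_x^{L+1}U=O(t^{-(n+1)/2})$, locally uniformly in $x$. Let $P_t$ be the Taylor polynomial of degree $L$ of $U(\cdot,t)$ at $0$. Then $U-P_t=o(t^{-n/2})$ in $C^2_{loc}$. By Step 1, $\|P_t\|\ge ct^{-n/2}$ for large $t$, in any fixed norm on polynomials of degree at most $L$.

So along a sequence $t\to\infty$, $U/\|P_t\|$ converges in $C^2_{loc}$ to a polynomial $P\not\equiv0$ with $P(0)=0$. By \eqref{eq:U},
\[
\Delta P=0,\qquad P(x)=\lim b_t(u(x))/\|P_t\| .
\]
As $b_t$ is increasing, $u(x)\le u(y)$ implies $P(x)\le P(y)$. If $u(x)<u(y)$ and $P(x)=P(y)$, then $P$ would be constant on the nonempty open set $\{u(x)<u<u(y)\}$, which is impossible. Therefore $u=\varphi\circ P$ with $\varphi$ strictly increasing on $P(\Rn)=\R$. The range of $\varphi$ is an interval, so $\varphi$ is continuous.

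\smallskip
\noindent\textbf{Step 3: small times.} Let a smooth function $\phi$ touch $u$ from above at $x$, locally, with $a=\nabla\phi(x)\ne0$. For small $r>0$,
\[
0=H_tu(x)\ge\int_{B_r}G_t(z)\big[\Phi(\phi(x)-\phi(x+z))+\Phi(a\cdot z)\big]\dd z-O(e^{-c/t}).
\]
We put $z=\sqrt t\,\zeta$, divide by $t^{p/2}$ and let $t\to0$. Dominated convergence applies by \eqref{eq:Psi}, and gives
\[
0\le\int_\Rn G_1(\zeta)|a\cdot\zeta|^{p-2}\,\zeta\cdot D^2\phi(x)\zeta\dd\zeta=c\,\Delta_p\phi(x),\qquad c>0 .
\]
Likewise, $\Delta_p\phi(x)\le0$ if $\phi$ touches from below.

Write $\Delta_\infty P=\nabla P\cdot D^2P\,\nabla P$. At regular points of $P$, that is, where $\nabla P\ne0$, let
\[
W_P=\frac{p-2}{p-1}\,\frac{\Delta_\infty P}{|\nabla P|^4}.
\]
Given a compact interval $I$ and $c\in\R$, let $\chi$ solve $\chi''+c\chi'=0$ with $\chi=\varphi$ on $\partial I$. Then $\chi'>0$ and
\[
\Delta_p(\chi\circ P)=(p-1)\chi'(P)^{p-1}|\nabla P|^p\,(W_P-c).
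\]
We have thus proved:
\begin{itemize}
\item[$(*)$] If $\varphi-\chi$ has a local maximum at $\tau$, then $W_P\ge c$ at all regular points of $\{P=\tau\}$. If it has a local minimum, then $W_P\le c$ at those points.
\end{itemize}

It follows that $W_P$ is constant on the regular part of each level set. Indeed, suppose that $P(x)=P(y)$ and $W_P(x)<c<W_P(y)$. Choose $I$ around $P(x)$ so small that each level in $I$ has regular points with $W_P<c$ and regular points with $W_P>c$. Since $\varphi-\chi$ has an interior extremum in $I$, this contradicts $(*)$.

\smallskip
\noindent\textbf{Step 4: conclusion.} Let $Q$ be the leading homogeneous part of $P$, of degree $d\ge1$. It is harmonic and changes sign. Since $\lambda^{-d}P(\lambda\,\cdot)\to Q$ as $\lambda\to\infty$, the implicit function theorem shows that $W_Q$ is also constant on the regular part of each level set of $Q$. All points of $\{Q=1\}$ are regular, and $QW_Q$ is homogeneous of degree $0$. So $QW_Q$ is constant on $\{Q>0\}$.

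At a maximum point $x$ of $Q$ on the unit sphere we have $\nabla Q=dQx$, and hence $\Delta_\infty Q=d^3(d-1)Q^3$. As $p\ne2$, we conclude that
\[
Q\,\Delta_\infty Q=\frac{d-1}d\,|\nabla Q|^4\qquad\text{on the closure of }\{Q>0\}.
\]
By Hopf's lemma this closure contains a point with $Q=0$ and $\nabla Q\ne0$. Therefore $d=1$, so $P$ is affine and $W_P=0$.

Now $(*)$ gives $\varphi\le\chi$ on $I$ if $c>0$, and $\varphi\ge\chi$ on $I$ if $c<0$. Letting $c\to0$, we see that $\varphi$ is affine on every $I$.
\end{proof}

\section{Equality of the domains}

For $\cA\in\{\cP,\cS,\cE,\cB\}$, let $D_q(\cA)$ be the set of $u\in\tail$ such that $(\cA_\eps u)_{\eps>0}$ is bounded in $L^q(\Rn)$ and converges there as $\eps\to0$.

\begin{theorem}\label{thm:main}
Let $1\le q\le\infty$. Then
\[
D_q(\cP)=D_q(\cS)=D_q(\cE)=D_q(\cB),
\]
and the four limits agree on this set. Moreover, there is $C=C(n,s,p)$ such that, for all $u\in\tail$ and $\cA\in\{\cS,\cE,\cB\}$,
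\begin{equation}\label{eq:norms}
\sup_{\eps>0}\|\cA_\eps u\|_q\le\sup_{\eps>0}\|\cP_\eps u\|_q\le C\sup_{\eps>0}\|\cA_\eps u\|_q .
\end{equation}
\end{theorem}

If $|u|^{p-1}\in L^q$, which for $p=2$ is the setting of \cite{Kwa}, then $\|\cA_\eps u\|_q\le C\eps^{-\sigma}\||u|^{p-1}\|_q$. In that case boundedness follows from convergence. If $u$ belongs to $C_0$ or $C_{bu}$, so does $\cA_\eps u$. Hence the case $q=\infty$ gives the equality of the domains in these two spaces.

We fix some notation, which is also used in the appendix. Choose $\kappa$ with $\max\{\sigma,p-1\}<\kappa<p$ and an integer $L\ge n+p+2$. Put
\[
\alpha=\kappa-p+1\in(0,1),\qquad\omega(x)=(1+|x|)^L .
\]
For nonnegative $f$ and $g$ we have
\begin{equation}\label{eq:weight}
\omega^{-1}(f*g)\le(\omega f)*(\omega^{-1}g).
\end{equation}
The kernel $k=\int_0^\infty G_t\,t^L(1+t)^{-2L-\nu}\dd t$ is positive and radial, and $k\le C\omega^{-2}$. With $k_\rho=\rho^{-n}k(\cdot/\rho)$ and $\delta=\rho^2$, define
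\begin{equation}\label{eq:K}
K_\rho u(x)=\int_\Rn k_\rho(x-y)g_x(y)\dd y=\rho^\sigma\int_0^\infty H_tu(x)\frac{\delta^Lt^L}{(t+\delta)^{2L+\nu}}\dd t .
\end{equation}
This operator is controlled by both the extension and the Balakrishnan formulas.

\begin{lemma}\label{lem:K}
There are polynomials $Q_1,Q_2$ with $\int Q_1\dd\gamma_\nu=\int Q_2\dd\gamma_1=0$ such that, for $u\in\tail$ and almost everywhere,
\[
C_2\,\rho^{-\sigma}K_\rho u=\int\cE_{2\rho\sqrt\lambda}\,u\;Q_1(\lambda)\dd\gamma_\nu(\lambda)=\int\cB_{\rho/\sqrt\lambda}\,u\;Q_2(\lambda)\dd\gamma_1(\lambda).
\]
\end{lemma}

\begin{proof}
We start from the identities
\[
\Big(\frac t{t+\delta}\Big)^\nu=\int_0^\infty e^{-\xi/t}\;\frac{\xi^{\nu-1}e^{-\xi/\delta}}{\Gamma(\nu)\delta^\nu}\dd\xi=\int_0^\infty\gamma_\nu((0,t\xi))\;\delta e^{-\delta\xi}\dd\xi .
\]
Expanding $t^L=((t+\delta)-\delta)^L$, we find an operator $\sum_{j=L}^{2L}c_j\delta^j\partial_\delta^j$ that maps $(t+\delta)^{-\nu}$ to $\delta^Lt^L(t+\delta)^{-2L-\nu}$. We apply it to the identities above. It multiplies the two probability densities in $\xi$ by polynomials $Q_1(\xi/\delta)$ and $Q_2(\delta\xi)$. These have mean zero, because the operator annihilates constants.

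Now multiply by $C_2t^{-\nu}H_tu(x)$, integrate in $t$, and use \eqref{eq:cutoffs}. Fubini's theorem applies by \eqref{eq:abs} and the bound $|Q_i(\lambda)|e^{-\lambda}\le Ce^{-\lambda/2}$.
\end{proof}

Next we show that $K_\rho u$ controls the distance from $u$ to the affine functions. Let
\begin{gather*}
d_R(u,v)=\fint_{B_R}\fint_{B_R}\big|\Phi(u(x)-u(y))-\Phi(v(x)-v(y))\big|\dd x\dd y,\\
\exc_R(u)=\inf_{\ell\text{ affine}}d_R(u,\ell),\qquad
\cN(u)=\int_1^\infty\int_\Rn\frac{|K_\rho u(\rho y)|}{\omega(y)}\dd y\,\frac{\mathrm d\rho}{\rho^{1+\kappa}} .
\end{gather*}

\begin{proposition}\label{prop:key}
There is $C=C(n,s,p)$ such that $\sup_{R\ge1}R^{-\kappa}\exc_R(u)\le C\cN(u)$ for all $u\in\tail$.
\end{proposition}

\begin{proof}
We use the functions $\psi_A$, $\Psi_A$ and $J$ of the appendix.

\smallskip
\noindent\textbf{Step 1: normalisation.} The supremum is finite, since $\exc_R(u)\le C\fint_{B_R}|u|^{p-1}=O(R^\sigma)$. Suppose that the estimate fails. Then there are $u_j$ whose suprema $M_j$ satisfy $M_j>j\cN(u_j)$. Choose $R_j\ge1$ with $\exc_{R_j}(u_j)\ge M_jR_j^\kappa/2$, and replace $u_j$ by $(M_jR_j^\kappa)^{-1/(p-1)}u_j(R_j\,\cdot)$. Then
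\begin{equation}\label{eq:normal}
\exc_1(u_j)\ge\tfrac12,\qquad\exc_R(u_j)\le R^\kappa\quad(R\ge1),\qquad\cN(u_j)\le1/j .
\end{equation}
We apply Lemma \ref{lem:glue} with $M=1$. After a rotation and the addition of a constant, we can write
\[
u_j(x)=A_jx_1+\tau_jv_j(x),\qquad A_j\ge0,\quad\tau_j=(1+A_j)^{2-p},
\]
where $\phi_j(t)=\psi_{A_j}(\tau_jt)$ and $h_j=\phi_j(v_j)$ satisfy
\begin{equation}\label{eq:growth}
\fint_{B_R}\phi_j(v_j/R)\le CR^\alpha\quad(R\ge1),\qquad\int_{|x|>R}\frac{h_j}{\omega}\le\frac C{1+R}\quad(R\ge0).
\end{equation}
Along a subsequence, $A_j\to A\in[0,\infty]$, and $K_\rho u_j\to0$ in $L^1_{loc}(\Rn)$ for all $\rho$ in a set $\Lambda$ of full measure in $[1,\infty)$.

Put $\Psi^j(b,t)=\Psi_{A_j}(b,\tau_jt)$. Then $\phi_j\to\phi$ and $\Psi^j\to\Psi$, locally uniformly for $b\ne0$, where
\[
\begin{array}{lll}
\phi(t)=\psi_A(\tau t),&\Psi(b,t)=\Psi_A(b,\tau t),\quad\tau=(1+A)^{2-p},&\text{if }A<\infty,\\[2pt]
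\phi(t)=|t|,&\Psi(b,t)=(p-1)|b|^{p-2}t,&\text{if }A=\infty .
\end{array}
\]
In both cases $\Psi(b,\cdot)$ is strictly increasing. Let $\Theta_j(x,y)=\Psi^j(x_1-y_1,v_j(x)-v_j(y))$. Since $\Phi(A_jz_1)$ is odd in $z$,
\[
K_\rho u_j(x)=\int_\Rn k_\rho(x-y)\Theta_j(x,y)\dd y .
\]

\noindent\textbf{Step 2: equi-integrability.} Fix $\rho\in\Lambda$. Lemma \ref{lem:point} gives $h_j\le C(|K_\rho u_j|+J*h_j)$. The first term tends to $0$ in $L^1_{loc}$. The second is bounded in $L^r_{loc}$ for some $r>1$, by \eqref{eq:weight}, \eqref{eq:growth} and \eqref{eq:J}. So $(h_j)$ is locally equi-integrable.

By Lemma \ref{lem:elem},
\[
|\Theta_j(x,y)|\le C(1+|x_1-y_1|^{p-2})(h_j(x)+h_j(y)).
\]
Thus $(\Theta_j)$ is locally equi-integrable in $\R^{2n}$. For every ball $B$ we have $\int_BJ(x-y)\dd x\le C_B/\omega(y)$. Together with \eqref{eq:growth}, this gives
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}\sup_j\int_B\int_{|y|>R}k_\rho(x-y)|\Theta_j(x,y)|\dd y\dd x=0 .
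\end{equation}

\noindent\textbf{Step 3: strong convergence.} By \eqref{eq:growth}, $\limsup_j|\{|v_j|>t\}\cap B|\le C_B/\phi(t)$, which tends to $0$ as $t\to\infty$. So a subsequence of $(v_j)$ generates a Young measure $(\pi_x)$ of probability measures \cite{Ball}. That is,
\[
\int\zeta(x,v_j(x))\dd x\to\iint\zeta(x,t)\dd\pi_x(t)\dd x\qquad\text{for all }\zeta\in C_c(\Rn\times\R).
\]
Testing with products, we see that the pairs $(v_j(x),v_j(y))$ generate $\pi_x\otimes\pi_y$. The function $h(y)=\int\phi\dd\pi_y$ satisfies $h/\omega\in L^1$. Hence, for almost every $x$, the integral
\[
F_\rho(x,t)=\int_\Rn k_\rho(x-y)\int_\R\Psi(x_1-y_1,t-t')\dd\pi_y(t')\dd y
\]
converges absolutely for all $t$ and is strictly increasing in $t$.

By Step 2 we may pass to the limit in $\int\zeta(x,v_j(x))K_\rho u_j(x)\dd x$. This gives
\[
\iint\zeta(x,t)F_\rho(x,t)\dd\pi_x(t)\dd x=0\qquad\text{for all }\zeta\in C_c(\Rn\times\R),\ \rho\in\Lambda .
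\]
So $\pi_x$ is concentrated on the zero set of $F_\rho(x,\cdot)$, and it must be a Dirac mass at some point $v(x)$. It follows that $v_j\to v$ locally in measure, and almost everywhere along a subsequence. Moreover, for $\rho\in\Lambda$,
\begin{equation}\label{eq:limit}
\int_\Rn k_\rho(x-y)\Psi(x_1-y_1,v(x)-v(y))\dd y=0\quad\text{for almost every }x .
\end{equation}
By Fatou's lemma, $\phi$ and $v$ satisfy the bounds \eqref{eq:growth}.

\smallskip
\noindent\textbf{Step 4: the limit is affine.} Suppose first that $A=\infty$ or $p=2$. For a fixed $\rho\in\Lambda$, equation \eqref{eq:limit} reads $v=\mu*v$, where $\mu=c\,k_\rho(z)|z_1|^{p-2}$ is an even probability density. We have $\omega\mu\in L^1$ and $v/\omega\in L^1$. So $\hat\mu\in C^L$, and $\hat\mu<1$ away from $0$.

Given $\hat\zeta\in C_c^\infty(\Rn\setminus\{0\})$, define $\hat\eta=\hat\zeta/(1-\hat\mu)$. Then $|\eta|\le C/\omega$, and Fubini's theorem gives $\zeta*v=\eta*(v-\mu*v)=0$. Thus $\hat v$ is supported at the origin, and $v$ is a polynomial. It is affine because $\fint_{B_R}|v|\le CR^{1+\alpha}$ with $\alpha<1$.

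Suppose now that $A<\infty$ and $p\ne2$. Then $u=Ax_1+\tau v$ satisfies $|u|^{p-1}/\omega\in L^1$, and \eqref{eq:limit} says that $K_\rho u=0$. By \eqref{eq:K} and continuity in $\delta$, for almost every $x$,
\[
\int_0^\infty t^LH_tu(x)\,(t+\delta)^{-2L-\nu}\dd t=0\qquad\text{for all }\delta\ge1 .
\]
We write $\Gamma(a)(t+\delta)^{-a}=\int_0^\infty\xi^{a-1}e^{-\xi\delta}e^{-\xi t}\dd\xi$ and use the injectivity of the Laplace transform twice. This gives $H_tu(x)=0$ for all $t>0$. By Theorem \ref{thm:liouville}, $v$ is affine.

In both cases $\ell_j=A_jx_1+\tau_jv$ is affine. By Step 2 and Vitali's theorem,
\[
d_1(u_j,\ell_j)=\fint_{B_1}\fint_{B_1}\big|\Theta_j(x,y)-\Psi^j(x_1-y_1,v(x)-v(y))\big|\dd x\dd y\to0 .
\]
This contradicts \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $C_1=1$. By \eqref{eq:average}, Minkowski's inequality and dominated convergence, bounds and convergence in $L^q$ pass from $\cP$ to $\cS$, and from $\cS$ to $\cE$ and $\cB$. It remains to pass from $\cA\in\{\cE,\cB\}$ to $\cP$. Assume that $S=\sup_\eps\|\cA_\eps u\|_q<\infty$.

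\smallskip
\noindent\textbf{Step 1.} We show that, for $1\le\lambda\le2$,
\begin{equation}\label{eq:local}
\|\cP_1u-\cP_\lambda u\|_{L^q(B_1)}\le C\big(\|\omega^{-1}K_1u\|_q+\cN(u)\big).
\end{equation}
We may assume $\cN(u)<\infty$. Let $M>\cN(u)$. Proposition \ref{prop:key} and Lemma \ref{lem:glue} give an affine $\ell$, with gradient $Ae$ and $|e|=1$, such that $w=u-\ell$ and $h=\psi_A(w)$ satisfy $\|h/\omega\|_1\le CM$. By oddness and Lemma \ref{lem:elem},
\[
|\cP_1u-\cP_\lambda u|(x)=\Big|\int_{1<|z|\le\lambda}\frac{\Psi_A(e\cdot z,w(x)-w(x-z))}{|z|^{n+\sigma}}\dd z\Big|\le C(h+J*h)(x).
\]
Let $m$ be as in \eqref{eq:J}. Repeated use of Lemma \ref{lem:point} with $\rho=1$ gives
\[
|\cP_1u-\cP_\lambda u|\le C\sum_{i=0}^{m-1}J^{*i}*|K_1u|+CJ^{*m}*h,
\]
where $J^{*i}$ is the $i$-th convolution power. By \eqref{eq:J} and Young's inequality, $\omega J\in L^1$ and $(\omega J)^{*m}\in L^\infty$. Now \eqref{eq:local} follows from \eqref{eq:weight} on letting $M\downarrow\cN(u)$.

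\smallskip
\noindent\textbf{Step 2.} We apply \eqref{eq:local} to $u(x_0+r\,\cdot)$ and take the $L^q$ norm in $x_0$. With $\eta(\rho)=\rho^{-\sigma}\|K_\rho u\|_q$, Minkowski's inequality gives
\[
\sup_{1\le\lambda\le2}\|\cP_ru-\cP_{\lambda r}u\|_q\le C\Big(\eta(r)+\int_1^\infty\eta(r\rho)\frac{\mathrm d\rho}{\rho^{1+\kappa-\sigma}}\Big).
\]
By Lemma \ref{lem:K} we have $\eta\le CS$. If $u\in D_q(\cA)$, then also $\eta(\rho)\to0$ as $\rho\to0$, because $Q_1$ and $Q_2$ have mean zero. Since $\kappa>\sigma$, summing over dyadic steps gives
\[
\|\cP_ru-\cP_{\lambda r}u\|_q\le CS(1+|\log\lambda|)\qquad\text{for all }r,\lambda>0 .
\]
If $u\in D_q(\cA)$, the left-hand side tends to $0$ as $r\to0$ for each fixed $\lambda$. Finally, by \eqref{eq:mu},
\[
\|\cP_ru-\cA_ru\|_q\le\int\|\cP_ru-\cP_{\lambda r}u\|_q\dd\mu_\cA(\lambda).
\]
This is at most $CS$, which proves \eqref{eq:norms}. If $u\in D_q(\cA)$, it tends to $0$ by dominated convergence.
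\end{proof}

\section{The weak formulation}\label{sec:weak}

In this section we write $\delta v(x,y)=v(x)-v(y)$ and $\mathrm d\mathfrak m=C_1|x-y|^{-n-\sigma}\dd x\dd y$, and we put
\[
[v]^p=\iint|\delta v|^p\dd\mathfrak m,\qquad a(u,\zeta)=\frac12\iint\Phi(\delta u)\,\delta\zeta\dd\mathfrak m .
\]
If $[u]<\infty$, then $u\in\tail$ by H\"older's inequality. Such a $u$ is a weak solution of $\fpl u=f$ in $\Rn$ if $a(u,\zeta)=\int f\zeta$ for all $\zeta\in C_c^\infty(\Rn)$.

\begin{theorem}\label{thm:weak}
Let $1<q\le2$, $[u]<\infty$ and $f\in L^q(\Rn)$. Then $u$ is a weak solution of $\fpl u=f$ if and only if $u$ belongs to the common domain of Theorem \ref{thm:main} and the four limits equal $f$.
\end{theorem}

In particular, the three formulas hold in $L^2$ on the whole domain of the $L^2$-subdifferential of the energy $\frac1{2p}[u]^p$.

\begin{proof}
For $\zeta\in C_c^\infty$ we have
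\[
\int\zeta\,\cP_\eps u=\frac12\iint_{|x-y|>\eps}\Phi(\delta u)\delta\zeta\dd\mathfrak m\to a(u,\zeta).
\]
This proves the ``if'' part. Conversely, let $u$ be a weak solution, so that $\cP_\eps u\to f$ in the sense of distributions. By cut-off and mollification, every $\zeta\in L^1\cap L^\infty$ with $[\zeta]<\infty$ is an admissible test function.

\smallskip
\noindent\textbf{Step 1: $q=2$.} Let $\delta_hv=v-v(\cdot+h)$. The adjoint of $\delta_h$ is $\delta_{-h}$. Let $b$ be the odd function with $b'(t)=\Phi'(t)$ for $1/j<|t|<j$ and $b'=0$ elsewhere, and put
\[
\zeta=C_1\int_{|h|>\eps}b(\delta_hu)\frac{\mathrm dh}{|h|^{n+\sigma}}=\frac{C_1}2\int_{|h|>\eps}\delta_{-h}\,b(\delta_hu)\frac{\mathrm dh}{|h|^{n+\sigma}} .
\]
This function is admissible, since $b$ is Lipschitz and $|b(t)|\le C_j\min\{1,|t|^p\}$. Let $g$ be one of the nondecreasing functions $\Phi$ and $\Phi-b$. For almost all $h$ and $z$,
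\[
\int g(\delta_zu)\;\delta_z\delta_{-h}\,b(\delta_hu)\dd x=\int\delta_h\,g(\delta_zu)\;\delta_z\,b(\delta_hu)\dd x\ge0,
\]
because each factor on the right vanishes or has the sign of $\delta_h\delta_zu$. Hence $\int g(\delta_zu)\delta_z\zeta\dd x\ge0$. We use this with $g=\Phi$ for $|z|\le\eps$, and with $g=\Phi-b$ for $|z|>\eps$. The result is
\[
\int f\zeta=a(u,\zeta)\ge\frac{C_1}2\int_{|z|>\eps}\int b(\delta_zu)\,\delta_z\zeta\dd x\frac{\mathrm dz}{|z|^{n+\sigma}}=\int\zeta^2 .
\]
Letting $j\to\infty$, we obtain $\|\cP_\eps u\|_2\le\|f\|_2$. Together with convergence in distributions, this gives $\cP_\eps u\to f$ in $L^2$.

\smallskip
\noindent\textbf{Step 2: a decomposition for $1<q<2$.} Fix $\lambda>0$. Let $v$ minimise $\frac1{2p}[u-v]^p+\lambda\|v\|_1$ among $v\in L^1$ with $[v]<\infty$. A minimiser exists by local compactness and Fatou's lemma. Put $w=u-v$ and $\Omega=\{v\ne0\}$.

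The variations $v+t\zeta$ give $|a(w,\zeta)|\le\lambda\|\zeta\|_1$. So there is $g$ with $|g|\le\lambda$ such that $a(w,\zeta)=\int g\zeta$ for all $\zeta\in L^1$ with $[\zeta]<\infty$. The variations $(1+t)v$ show that $g=\lambda\sgn v$ on $\Omega$.

The function $D=\Phi(\delta u)-\Phi(\delta w)$ has the sign of $\delta v$. We test both equations with $v_j=\max\{-1,\min\{1,jv\}\}$ and subtract, to get
\[
\frac12\iint|D||\delta v_j|\dd\mathfrak m+\frac\lambda2\int|v_j|\le I:=\int_{|f|>\lambda/2}|f| .
\]
Since $D=0$ on $\Omega^c\times\Omega^c$, Fatou's lemma gives
\begin{equation}\label{eq:Omega}
|\Omega|\le2I/\lambda,\qquad\iint_{\Omega^c\times\Rn}|D|\dd\mathfrak m\le I .
\end{equation}
Next we test with $\zeta(1-|v_j|)$, where $\zeta\in C_c^\infty$ and $|\zeta|\le1$. Its increment is $(1-|v_j(x)|)\delta\zeta-\zeta(y)\delta|v_j|$. In the limit $j\to\infty$, each of the two terms contributes at most $I$. Hence $\int_{\Omega^c}|f-g|\le2I$. As $|g|\le\lambda$, it follows that
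\[
\frac I\lambda+\frac1{\lambda^2}\int g^2\le C\,m(\lambda),\qquad\text{where }m(\lambda)=\frac1{\lambda^2}\int\min\{f^2,\lambda|f|\} .
\]

\noindent\textbf{Step 3.} By Step 1, $\cP_\eps w$ converges in $L^2$ and $\|\cP_\eps w\|_2\le\|g\|_2$. By \eqref{eq:Omega}, $\cP_\eps u-\cP_\eps w$ converges in $L^1(\Omega^c)$, with norm at most $I$. Since $|\Omega|\to0$ as $\lambda\to\infty$, the family $\cP_\eps u$ is Cauchy in measure. Moreover, for all $\eps$ and $\lambda$,
\[
|\{|\cP_\eps u|>2\lambda\}|\le Cm(\lambda),\qquad\int_0^\infty\lambda^{q-1}m(\lambda)\dd\lambda=\Big(\frac1{q-1}+\frac1{2-q}\Big)\|f\|_q^q .
\]
So $\cP_\eps u$ is bounded in $L^q$. By dominated convergence in the layer-cake formula, it is Cauchy in $L^q$. Its limit is $f$, and Theorem \ref{thm:main} finishes the proof.
\end{proof}

\section{Final comments and open problems}\label{sec:final}

\noindent{\bf Weak solutions for other exponents.} Theorem \ref{thm:main} holds for every $q$, but we have identified the common domain with the weak one only for $1<q\le2$. We do not know whether this remains true for $q=1$ or $q>2$ when $p\neq2$. The case $q=\infty$ may be delicate: for the local $p$-Laplacian, related asymptotic mean value formulas can fail pointwise for $p$-harmonic functions \cite{ACP}.

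\smallskip
\noindent{\bf The constant.} The constant in \eqref{eq:norms} comes from a compactness argument. It does not depend on $q$, but we have no explicit bound for it.

\appendix
\section{Technical lemmas}

For $A\ge0$ and $b,t\in\R$, let
\[
\psi_A(t)=(A+|t|)^{p-2}|t|,\qquad\Psi_A(b,t)=\Phi(Ab+t)-\Phi(Ab),
\]
with $\psi_0(0)=0$. No constant below depends on $A$.

\begin{lemma}\label{lem:elem}
The function $\psi_A$ is increasing in $|t|$, and $\psi_A(\lambda t)\le\lambda^{\max\{1,p-1\}}\psi_A(t)$ for $\lambda\ge1$. In particular, $\psi_A(t+t')\le C(\psi_A(t)+\psi_A(t'))$. Moreover, for $b\neq0$,
\begin{equation}\label{eq:Psi}
c\min\{1,|b|^{p-2}\}\,\psi_A(t)\le|\Psi_A(b,t)|\le C(1+|b|^{p-2})\,\psi_A(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, the quotient $t\psi_A'(t)/\psi_A(t)$ lies between $1$ and $p-1$. This gives the first claims. It is elementary that $|\Phi(a+t)-\Phi(a)|$ is comparable to $(|a|+|t|)^{p-2}|t|$. Since $(A|b|+|t|)/(A+|t|)$ lies between $1$ and $|b|$, we obtain \eqref{eq:Psi}.
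\end{proof}

\begin{lemma}\label{lem:glue}
Let $M>0$, and let $\exc_R(u)\le MR^\kappa$ for all $R\ge1$. Then there is an affine $\ell$ such that, with $A=|\nabla\ell|$,
\[
\fint_{B_R}\psi_A\Big(\frac{u-\ell}R\Big)\le CMR^\alpha\quad(R\ge1),\qquad\int_{|x|>R}\frac{\psi_A(u-\ell)}\omega\le\frac{CM}{1+R}\quad(R\ge0).
\]
\end{lemma}

\begin{proof}
Choose linear functions $\ell_i$ with $d_{2^i}(u,\ell_i)\le2M2^{i\kappa}$. The distance $d_R$ satisfies the triangle inequality and $d_R\le4^nd_{2R}$. On pairs of linear functions, $d_R=R^{p-1}d_1$. Hence $d_1(\ell_i,\ell_{i+1})\le CM2^{i\alpha}$. Summing, and using $\alpha>0$, we get $d_{2^i}(u,\ell_0)\le CM2^{i\kappa}$.

Write $\ell_0(x)=Ae\cdot x$ with $|e|=1$, and $w=u-\ell_0$. Let $c_i$ be a median of $w$ in $B_R$, where $R=2^i$. For each $x\in B_R$, consider the points $y\in B_R$ with
\[
|w(x)-w(y)|\ge|w(x)-c_i|,\qquad|e\cdot(x-y)|\ge c(n)R .
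\]
They fill at least a quarter of $B_R$ if $c(n)$ is small. For such $y$, homogeneity and \eqref{eq:Psi} give
\[
|\Psi_A(e\cdot(x-y),w(x)-w(y))|\ge cR^{p-1}\psi_A\big((w(x)-c_i)/R\big).
\]
Therefore $\fint_{B_{2^i}}\psi_A(2^{-i}(w-c_i))\le CM2^{i\alpha}$.

Comparing consecutive indices, we get $\psi_A(2^{-i}(c_{i+1}-c_i))\le CM2^{i\alpha}$. As $2^{-i}|c_i-c_0|\le\max_{j<i}2^{-j}|c_{j+1}-c_j|$, also $\psi_A(2^{-i}(c_i-c_0))\le CM2^{i\alpha}$. This proves the first bound with $\ell=\ell_0+c_0$.

By Lemma \ref{lem:elem}, the first bound implies $\fint_{B_R}\psi_A(u-\ell)\le CMR^{p+1}$. The second follows by summing over dyadic annuli, since $L\ge n+p+2$.
\end{proof}

Given a unit vector $e$, put $J(z)=(1+|e\cdot z|^{p-2})\,\omega(z)^{-2}$. Fix an integer $m\ge2$ with $m(p-1)>1$. Then
\begin{equation}\label{eq:J}
\omega J\in L^1(\Rn)\cap L^{\frac m{m-1}}(\Rn).
\end{equation}

\begin{lemma}\label{lem:point}
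Let $u\in\tail$, let $\ell$ be affine with gradient $Ae$, and put $h=\psi_A(u-\ell)$. Then $h\le C_\rho(|K_\rho u|+J*h)$ in $\Rn$, for every $\rho>0$.
\end{lemma}

\begin{proof}
For all $b$, $t'$ and $t\ne0$,
\[
\sgn(t)\,\Psi_A(b,t-t')\ge|\Psi_A(b,t/2)|-|\Psi_A(b,t')|-|\Psi_A(b,-t')| .
\]
For $t>0$ this follows from the monotonicity of $\Psi_A(b,\cdot)$, treating $t'\le t/2$ and $t'>t/2$ separately. The case $t<0$ is symmetric.

Let $w=u-\ell$, and take $b=e\cdot(x-y)$, $t=w(x)$ and $t'=w(y)$. We integrate against $k_\rho(x-y)\dd y$. By oddness, the left-hand side becomes $\pm K_\rho u(x)$. By Lemma \ref{lem:elem} and the bound $k_\rho\le C_\rho\omega^{-2}$, the right-hand side is at least $c_\rho h(x)-C_\rho(J*h)(x)$.
\end{proof}

\end{document}
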